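# Well-balanced discontinuous Galerkin schemes for arbitrary steady states of the ten-moment equations, positivity-preserving under the source-free CFL condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct discontinuous Galerkin (DG) schemes of arbitrary order for the ten-moment Gaussian closure equations with a given potential, in any dimension and on polytopal meshes. They preserve any prescribed admissible steady state exactly, including moving states and states with variable shear stress. They conserve mass, and they conserve all moments where the force vanishes. The density stays positive and the pressure tensor positive-definite under the CFL condition of the source-free problem. This condition involves neither the potential nor a lower bound on the pressure, and we prove it optimal for tensor-product elements. These results extend the well-balancing and positivity theorems of Wang, Tang and Wu (arXiv:2402.15446) and remove their additional time step restrictions. For smooth solutions we also prove a fully discrete error bound $C\varepsilon(h^{k+1/2}+\Delta t^\nu)$, where $k$ is the polynomial degree, $\nu$ the order in time, and $\varepsilon$ the size of the deviation from the steady state.

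**Keywords:** discontinuous Galerkin schemes; well-balanced; positivity-preserving; ten-moment equations; moving equilibria; optimal CFL condition.

## 1. Introduction

When collisions are too rare to keep a velocity distribution isotropic, a fluid model has to evolve the whole pressure tensor. The ten-moment Gaussian closure [2, 3] is the basic hyperbolic model of this kind. We consider it in $d$ space dimensions with $D\ge d$ velocity components, padding vectors of $\mathbb R^d$ with zeros. The full model has $D=3$.

Collect the density $\rho$, the momentum $\mathbf m=\rho\mathbf u$ and the energy tensor $\mathbf E=\frac12(\rho\mathbf u\mathbf u^\top+\mathbf p)$ in a symmetric matrix $U$. For a given potential $W(x)$ and $\mathbf a=-\frac12\nabla W$, the equations are

$$
U_t+\operatorname{div}F(U)=\mathcal AU:=AU+UA^\top,\qquad
U=\begin{pmatrix}\rho&\mathbf m^\top\\ \mathbf m&2\mathbf E\end{pmatrix},\quad
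A=\begin{pmatrix}0&0\\ \mathbf a&0\end{pmatrix}. \tag{1.1}
$$

The flux in the direction $\mathbf n$ is

$$
F(U;\mathbf n)=(\mathbf u\cdot\mathbf n)U+\begin{pmatrix}0&(\mathbf{pn})^\top\\ \mathbf{pn}&\mathbf u(\mathbf{pn})^\top+(\mathbf{pn})\mathbf u^\top\end{pmatrix}.
$$

The admissible state set is $\mathcal G=\{U:\rho>0,\ \mathbf p\text{ positive-definite}\}$. A scheme is positivity-preserving if it keeps the solution in $\mathcal G$, and well-balanced (WB) if it keeps a given steady state exactly.

Positivity-preserving DG schemes for (1.1), based on the framework of Zhang and Shu [4], appear in [5]. A second-order WB scheme is given in [6]. Meena, Kumar and Chandrashekar [7] removed the source term from the positivity condition of a finite difference scheme by means of an integrating factor; their scheme is not designed to be WB. For the Euler equations with gravity, Wu and Xing [8] combined positivity with hydrostatic well-balancing. More recently, Liu, Guo, Jiang and Zhang [9] treated moving equilibria of those equations and also obtained semi-discrete entropy stability. Both works concern a scalar pressure and advance the source explicitly.

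The closest work, and to our knowledge the strongest for (1.1), is that of Wang, Tang and Wu [1]. Their DG schemes are posed on Cartesian meshes with $d\le2$ and $D=2$. They are WB for hydrostatic states with constant $p_{12}$ [1, Theorems 3.4 and 4.1], and positivity-preserving [1, Theorems 3.10 and 4.3] under a condition whose one-dimensional form is

$$
\Delta t\left(\frac{2\max\big(|u_1|+\sqrt{3p_{11}/\rho}\big)}{\xi_*\,\widehat\omega\,h}+\beta_{11}\right)\le1. \tag{1.2}
$$

Here $\widehat\omega$ is the Gauss–Lobatto end weight and $\xi_*\le1$ depends on the solution. The term $\beta_{11}$ behaves like $|W_x|\sqrt{\rho p_{22}/\det\mathbf p}$, so the permitted step tends to zero as the gas cools in the direction of the force.

This paper shows that well-balancing and the source term need not cost anything in the positivity condition. The results are as follows.

- **All steady states.** The schemes are WB for every known admissible steady state, in any dimension, with no assumption that the mesh resolves it (Theorem 3.1). They are conservative and use an exactly consistent flux (Theorem 3.2).
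- **The source-free CFL condition.** The new cell average is admissible whenever the source-free updates are (Theorem 3.3). In place of (1.2) we obtain
$$\Delta t\,\max\big(|u_1|+\sqrt{p_{11}/\rho}\big)<\widehat\omega h .$$
The constant is optimal, as is its analogue for tensor-product elements in any dimension (Theorem 3.4).
- **Accuracy.** The force is applied consistently however small the pressure is (Proposition 4.3). For smooth solutions the fully discrete error is of high order and proportional to the deviation from equilibrium (Theorem 4.6).

Several ingredients are known. Splitting off the equilibrium is standard [10, 11]. The integrating factor is used in [7, 12]. Correcting states by a triangular congruence is an idea of [1], where it is applied to the traces. We apply a congruence to the updated cell average instead, where it cannot destroy positivity. Two further points make this correction conservative and of high order. The face quadrature is fitted to the equilibrium flux, and a multistep integrating-factor method integrates steady states exactly because $\mathcal A^3=0$.

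Section 2 collects auxiliary results. Section 3 defines the schemes and proves their structural properties. Section 4 treats accuracy, Section 5 gives analytical examples, and Section 6 concludes.

## 2. Auxiliary results

### 2.1. Steady states

A steady state on a bounded polytopal domain $\Omega$ is a $C^1$ function $U^e:\overline\Omega\to\mathcal G$ with

$$
\operatorname{div}F(U^e)=\mathcal AU^e. \tag{2.1}
$$

As in [1], the state to be preserved is known in advance. We make no assumption on its velocity or on the form of its pressure tensor.

### 2.2. Properties of admissible states

We write $\preceq$ for the order of symmetric matrices. For a unit vector $\mathbf n$, set

$$
\sigma=\sqrt{\mathbf n^\top\mathbf p\,\mathbf n/\rho},\qquad \lambda(U;\mathbf n)=|\mathbf u\cdot\mathbf n|+\sigma,\qquad B(\mathbf b)=\begin{pmatrix}1&0\\ \mathbf b&I\end{pmatrix}.
$$

**Lemma 2.1.**

(a) $\mathcal G$ is the cone of positive-definite matrices of order $D+1$.

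(b) For $U\in\mathcal G$, one has $F(U;\mathbf n)\preceq(\mathbf u\cdot\mathbf n+\sigma)U$.

(c) $e^{\tau\mathcal A}U=B(\tau\mathbf a)UB(\tau\mathbf a)^\top$. In particular, $\mathcal A^3=0$, and $e^{\tau\mathcal A}$ maps $\mathcal G$ into $\mathcal G$ for every $\tau$.

*Proof.* With $M=\operatorname{diag}(\rho,\mathbf p)$, direct multiplication gives

$$
U=B(\mathbf u)MB(\mathbf u)^\top,\qquad
F(U;\mathbf n)-(\mathbf u\cdot\mathbf n)U=B(\mathbf u)\begin{pmatrix}0&(\mathbf{pn})^\top\\ \mathbf{pn}&0\end{pmatrix}B(\mathbf u)^\top .
$$

The first identity gives (a). Multiplying the middle matrix of the second identity on both sides by $M^{-1/2}$ gives a matrix with extreme eigenvalues $\pm\sigma$, which proves (b). Finally, $A^2=0$, so $e^{\tau A}=B(\tau\mathbf a)$, and $e^{\tau\mathcal A}U=e^{\tau A}Ue^{\tau A^\top}$ is quadratic in $\tau$. ∎

The speed $\lambda$ is the one used for the Lax–Friedrichs scheme in [13]. Positivity of the source flow was shown in [7].

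### 2.3. Properties of numerical fluxes

Let $\widehat F(U^-,U^+;\mathbf n)$ be a consistent and conservative numerical flux. We assume that it has an *outflow bound* $\widehat\lambda=\widehat\lambda(U^-,U^+;\mathbf n)$, meaning that

$$
\widehat F(U^-,U^+;\mathbf n)\preceq\widehat\lambda\,U^-\qquad\text{for all }U^\pm\in\mathcal G. \tag{2.2}
$$

**Lemma 2.2.** The Lax–Friedrichs flux

$$
\widehat F=\tfrac12\big(F(U^-;\mathbf n)+F(U^+;\mathbf n)\big)-\tfrac12\widehat\lambda\,(U^+-U^-),\qquad \widehat\lambda=\max_\pm\lambda(U^\pm;\mathbf n), \tag{2.3}
$$

satisfies (2.2).

*Proof.* By Lemma 2.1(b), $F(U^-;\mathbf n)+\widehat\lambda U^-\preceq2\widehat\lambda U^-$ and $F(U^+;\mathbf n)-\widehat\lambda U^+\preceq0$. ∎

Other fluxes may be used. An approximate Riemann solver with admissible states $w(x/t)$ and leftmost speed $S_L$ has flux $F(U^-;\mathbf n)+\int_{\min(S_L,0)}^0(U^--w)$. It therefore satisfies (2.2) with $\widehat\lambda=\lambda(U^-;\mathbf n)+\max(0,-S_L)$.

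### 2.4. A property of positive-definite matrices

Let $[M]_r$ denote the leading $(r+1)\times(r+1)$ block of $M$. For $M\in\mathcal G$, let $\operatorname{chol}M$ be its lower triangular Cholesky factor.

**Lemma 2.3.** For $M,N\in\mathcal G$, the matrix $T=(\operatorname{chol}N)(\operatorname{chol}M)^{-1}$ is invertible, depends smoothly on $M$ and $N$, and satisfies $TMT^\top=N$. If $[M]_r=[N]_r$, then $[TUT^\top]_r=[U]_r$ for every $U$.

*Proof.* Only the last claim needs proof. Since $[\operatorname{chol}M]_r=\operatorname{chol}[M]_r$, we have $[T]_r=I$. As $T$ is lower triangular, its first $r+1$ rows are those of the identity. ∎

### 2.5. Quadrature rules

Partition $\Omega$ into polytopes $K$ with flat faces $f$, and fix $k\ge1$. "Degree" means total degree. On Cartesian meshes it may instead mean degree in each variable, which gives tensor-product elements. Let $\mathbb V_h$ be the space of piecewise polynomials of degree at most $k$, applied entrywise to matrices. Cell averages are written $\overline v_K$.

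Let $Q_K$ and $Q_f$ be quadrature rules for the *mean value* over $K$ and $f$. They have positive weights and are exact for degree $2k+1$. The projection $\Pi$ onto $\mathbb V_h$ is defined by $Q_K[(\Pi w-w)v]=0$ for all $v\in\mathbb V_h$.

We also fix a cell average decomposition [4, 14]. This is a functional

$$
\mathcal M_K[v]=\sum_{f\subset\partial K}\omega_{K,f}\,Q_f[v]+\sum_i\widetilde\omega_i\,v(x_i),\qquad \omega_{K,f}>0,\quad\widetilde\omega_i\ge0,\quad x_i\in K, \tag{2.4}
$$

that equals $\overline v_K$ for $v\in\mathbb V_h$. The set of all nodes of $Q_K$ and $\mathcal M_K$ is denoted by $\mathbb S_K$.

**Lemma 2.4.**

(a) A decomposition (2.4) exists on every cell. It remains valid, with the same weights, if the rules $Q_f$ are replaced by others of the same exactness.

(b) The rules $Q_f$ can be chosen to be exact also for $F(U^e;\mathbf n)$.

*Proof.* (a) There is a polynomial $g$ of degree at most $k$ with $\sum_fQ_f[v]=Q_K[gv]$ for all $v\in\mathbb V_h$. Hence $\overline v_K=\omega\sum_fQ_f[v]+Q_K[(1-\omega g)v]$, and all weights are positive for small $\omega>0$. For $v\in\mathbb V_h$, the value $Q_f[v]$ does not depend on the rule.

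(b) This is Tchakaloff's argument [15]. Let $\mathbf g$ list a basis of the polynomials of degree $2k+1$ on $f$ together with the entries of $F(U^e;\mathbf n)$. Its mean over $f$ lies in the convex hull of the compact set $\mathbf g(f)$. By Carathéodory's theorem, the mean is a convex combination of finitely many values of $\mathbf g$. ∎

## 3. Positivity-preserving WB DG methods

### 3.1. WB DG discretization

**Representation of the equilibrium.** On each cell set

$$
\mathcal Pw=\Pi w+\mathcal M_K[w-\Pi w],\qquad U_h^e=\mathcal PU^e,\qquad \chi=U^e-U_h^e .
$$

Then $\mathcal M_K[\chi]=0$, and the cell average of $U_h^e$ is $\overline U{}^e_K=\mathcal M_K[U^e]\in\mathcal G$. The unknown is $U_h\in\mathbb V_h$, and the function it represents is $U_h+\chi$. Admissible initial data are projected with $\mathcal P$, which gives admissible cell averages.

**Spatial operator.** For a function $Y$ that is admissible at the nodes, define $\mathcal L_h(Y)\in\mathbb V_h$ by

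$$
\int_K\mathcal L_h(Y)\,v=|K|\,Q_K[F(Y;\nabla v)]-\sum_{f\subset\partial K}|f|\,Q_f\big[\widehat F(Y^-,Y^+;\mathbf n)\,v\big] \tag{3.1}
$$

for all scalar $v\in\mathbb V_h$. Here $\mathbf n$ is the outward normal, and $Y^-$, $Y^+$ are the inner and outer traces. On $\partial\Omega$ we use periodicity, or any rule that gives admissible outer traces and gives $U^e$ when the inner trace is $U^e$.

**Limiter.** We use the scaling limiter of [4] in matrix form. Fix $\kappa_K\in(0,\frac12]$ so small that $U^e\succeq\kappa_K\overline U{}^e_K$ on $\mathbb S_K$. Given $M\in\mathcal G$ and a function $Y$, let $\mu$ be the smallest eigenvalue of $M^{-1/2}Y(x)M^{-1/2}$ over $x\in\mathbb S_K$. Put

$$
\theta(Y,M)=1\ \text{ if }\mu\ge\kappa_K,\qquad \theta(Y,M)=\frac{1-\kappa_K}{1-\mu}\ \text{ otherwise}.
$$

Then

$$
M+\theta(Y,M)(Y-M)\succeq\kappa_KM\quad\text{on }\mathbb S_K. \tag{3.2}
$$

**Time discretization.** Take an explicit multistep formula

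$$
y^{n+1}=\sum_j\big(\alpha_jy^{n+1-j}+\Delta t\,\beta_j\dot y^{\,n+1-j}\big),\qquad \alpha_j>0,\quad\beta_j\ge0, \tag{3.3}
$$

where $j$ runs over a subset of $\{1,\dots,s\}$. It has order $\nu\ge1$ if $q(0)=\sum_j(\alpha_jq(-j)+\beta_jq'(-j))$ for all polynomials $q$ of degree at most $\nu$. In particular $\sum_j\alpha_j=1$. Such formulas exist for every $\nu$ [16]. Two examples are forward Euler and the third-order method [17] also used in [1]:

$$
\alpha_1=\tfrac{16}{27},\quad\beta_1=\tfrac{48}{27},\quad\alpha_4=\tfrac{11}{27},\quad\beta_4=\tfrac{12}{27}. \tag{3.4}
$$

Given levels $U_h^{n+1-j}$ with admissible cell averages, one time step consists of four parts.

**Step (i).** For each level $U_h=U_h^{n+1-j}$, take $\theta=\theta(U_h+\chi,\overline U_K)$ on $K$ and set
$$\widetilde U_h^{\,n+1-j}=\overline U_K+\theta(U_h-\overline U_K),\qquad Y^{n+1-j}=\widetilde U_h^{\,n+1-j}+\theta\chi .$$

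**Step (ii).** Compute the source-free updates
$$V_j=\widetilde U_h^{\,n+1-j}+\Delta t\,\frac{\beta_j}{\alpha_j}\,\mathcal L_h(Y^{n+1-j}).$$

**Step (iii).** Set $\widetilde V_j=\overline V_{j,K}+\theta(V_j,\overline V_{j,K})(V_j-\overline V_{j,K})$, and apply the source flow:
$$\Psi=\sum_j\alpha_j\,\Pi\big(e^{j\Delta t\mathcal A}\widetilde V_j\big).$$

**Step (iv).** Let $V_j^e$ and $\Psi^e$ be the results of Steps (i)–(iii) when all levels equal $U_h^e$. Call $K$ *active* if $\overline V{}^e_{j,K}\in\mathcal G$ for all $j$. In that case $\overline\Psi{}^e_K\in\mathcal G$, as shown in the proof of Theorem 3.3(a). On an active cell put $T_K=(\operatorname{chol}\overline U{}^e_K)(\operatorname{chol}\overline\Psi{}^e_K)^{-1}$ and

$$
U_h^{n+1}=T_K\overline\Psi_KT_K^\top+(\Psi-\overline\Psi_K)+(U_h^e-\overline U{}^e_K)-(\Psi^e-\overline\Psi{}^e_K). \tag{3.5}
$$

On any other cell put $U_h^{n+1}=\Psi$ and $T_K=I$.

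In both cases

$$
\overline U{}^{\,n+1}_K=T_K\overline\Psi_KT_K^\top. \tag{3.6}
$$

The quantities $\Psi^e$ and $T_K$ do not depend on the solution, so for fixed $\Delta t$ they are computed once. Theorem 3.3 shows that Step (iii) is well defined under the CFL condition (3.9) below.

**Theorem 3.1 (well-balancedness).** Let $U^e$ be any steady state. Suppose that all levels equal $U_h^e$ on $K$ and on its face neighbours, and that (3.9) holds on $K$. Then $U_h^{n+1}=U_h^e$ and $Y^{n+1}=U^e$ on $K$.

*Proof.* On $K$ we have $V_j=V_j^e$. By Theorem 3.3(b) the cell is active, and $\Psi=\Psi^e$ there. Since $T_K\overline\Psi{}^e_KT_K^\top=\overline U{}^e_K$, formula (3.5) gives $U_h^{n+1}=U_h^e$. The choice of $\kappa_K$ gives $\theta=1$ in Step (i), so $Y^{n+1}=U_h^e+\chi=U^e$. ∎

**Theorem 3.2 (conservation).** Let $0\le r\le D$, and suppose that $a_1=\dots=a_r=0$ on $K$; for $r=0$ this is no restriction. Use the face rules of Lemma 2.4(b). Then

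$$
\big[\overline U{}^{\,n+1}_K\big]_r=\sum_j\Big[\alpha_j\overline U{}^{\,n+1-j}_K-\frac{\Delta t\,\beta_j}{|K|}\sum_{f\subset\partial K}|f|\,Q_f\big[\widehat F(Y^{n+1-j,-},Y^{n+1-j,+};\mathbf n)\big]\Big]_r. \tag{3.7}
$$

Thus the mass update is always in conservation form, and so is the update of every moment in cells where $\nabla W=0$.

*Proof.* The first $r+1$ rows of $B(\tau\mathbf a)$ are those of the identity, and the limiter preserves averages. Hence $[\overline\Psi_K]_r=\sum_j\alpha_j[\overline V_{j,K}]_r$, which is the right side of (3.7).

Apply this identity to the equilibrium on an active cell. There $Y=U^e$ is continuous, so $\widehat F=F(U^e;\mathbf n)$. By Lemma 2.4(b) and (2.1),

$$
\Big[\sum_f|f|\,Q_f[F(U^e;\mathbf n)]\Big]_r=\Big[\int_K\mathcal AU^e\Big]_r=0. \tag{3.8}
$$

Therefore $[\overline\Psi{}^e_K]_r=[\overline U{}^e_K]_r$. Lemma 2.3 and (3.6) now give (3.7). On an inactive cell $T_K=I$, and (3.7) is immediate. ∎

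The fitted rules are used only to make the left side of (3.8) vanish. Standard rules suffice when $d=1$, when $U^e$ is constant on $\partial K$, and, for the mass, when $\mathbf u^e=0$. All other results of this paper hold with standard rules.

### 3.2. Positivity of the WB DG schemes

**Theorem 3.3 (positivity).** Suppose that the levels $U_h^{n+1-j}$ have admissible cell averages.

(a) If $\overline V_{j,K}\in\mathcal G$ for all $j$, then $\overline U{}^{\,n+1}_K\in\mathcal G$ and $Y^{n+1}\in\mathcal G$ on $\mathbb S_K$, whatever $W$, $U^e$ and $\Delta t$ are.

(b) The hypothesis of (a) holds if, for every $j$ and at every node of every face $f$ of $K$,

$$
\Delta t\,\frac{\beta_j}{\alpha_j}\,\frac{|f|}{|K|}\,\widehat\lambda\big(Y^{n+1-j,-},Y^{n+1-j,+};\mathbf n\big)<\omega_{K,f}. \tag{3.9}
$$

*Proof.* (a) By (3.2), $\widetilde V_j\in\mathcal G$ at the nodes of $Q_K$. By Lemma 2.1(c),
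$$\overline\Psi_K=\sum_j\alpha_jQ_K\big[e^{j\Delta t\mathcal A}\widetilde V_j\big]$$
is a convex combination of positive-definite matrices. Since $T_K$ is invertible, (3.6) gives $\overline U{}^{\,n+1}_K\in\mathcal G$. Then (3.2) gives the claim for $Y^{n+1}$.

(b) Write $Y=Y^{n+1-j}$ and $\tau_f=\Delta t\,\beta_j|f|/(\alpha_j|K|)$. By (3.2), $Y$ is admissible on $\mathbb S_K$. Since $\mathcal M_K[\chi]=0$, we have $\mathcal M_K[Y]=\overline U{}^{\,n+1-j}_K$. Taking $v=1$ in (3.1) therefore yields

$$
\overline V_{j,K}=\sum_i\widetilde\omega_iY(x_i)+\sum_fQ_f\Big[(\omega_{K,f}-\tau_f\widehat\lambda)\,Y^-+\tau_f\big(\widehat\lambda Y^--\widehat F\big)\Big].
$$

By (2.2) and (3.9), all terms are positive-semidefinite, and $(\omega_{K,f}-\tau_f\widehat\lambda)Y^-$ is positive-definite. ∎

The proofs of Theorems 3.1–3.3 use no order condition except $\sum_j\alpha_j=1$. The formula and the time lags $j\Delta t$ may therefore change from step to step, and forward Euler may be used to start. Theorems 3.1 and 3.3 need only the admissibility of $U^e$ at the nodes, so they also cover discontinuous equilibria.

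### 3.3. Optimality of the CFL condition

Let $L=\lceil(k+3)/2\rceil$, $\widehat\omega=1/(L(L-1))$ and $\mathcal C=\min_{\beta_j>0}\alpha_j/\beta_j$.

**Theorem 3.4.** Consider tensor-product elements on a uniform Cartesian mesh with steps $h_1,\dots,h_d$, and fix $c_1,\dots,c_d>0$. Call the data *$c$-bounded* if $\lambda\le c_i$ for both traces at all nodes of the faces normal to the $i$-th axis.

(a) With the flux (2.3), there is a decomposition (2.4) such that (3.9) holds for all $c$-bounded data whenever

$$
\Delta t\sum_ic_i/h_i<\mathcal C\,\widehat\omega. \tag{3.10}
$$

(b) If $\Delta t\sum_ic_i/h_i>\mathcal C\widehat\omega$, there are $c$-bounded data in $\mathbb V_h$, admissible everywhere, for which the mass update (3.7) is negative for every consistent flux.

*Proof.* (a) For each $i$, take the product of the $L$-point Gauss–Lobatto rule in $x_i$ with Gauss rules in the other variables. Average these rules with weights proportional to $c_i/h_i$. A face normal to the $i$-th axis then has $\omega_{K,f}=\widehat\omega\,(c_i/h_i)/\sum_lc_l/h_l$. Lemmas 2.2 and 2.4(a) give the claim.

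(b) Put $\tau=\Delta t/\mathcal C$, and choose $0<b_i<c_i$ with $\tau\sum_ib_i/h_i>\widehat\omega$. Scale one cell to $[-1,1]^d$, and let $M_\eta=\operatorname{diag}(\eta,\eta^2I)$ with $\eta>0$.

Suppose first that $k\ge2$. Let $\phi$ be the polynomial of degree $L-2=\lfloor k/2\rfloor$ that vanishes at the interior Gauss–Lobatto nodes and has $\phi(1)=1$. Then $\phi(-1)^2=1$, and by the Gauss–Lobatto rule $\phi^2$ has mean $2\widehat\omega$. Let $\psi$ be affine with $\psi(\pm1)=\pm\phi(\pm1)$. Define $U=\mathbf g\mathbf g^\top+M_\eta$, where

$$
g_0=\prod_l\phi(x_l),\qquad g_i=b_i\,\psi(x_i)\prod_{l\ne i}\phi(x_l)\quad(1\le i\le d),\qquad g_i=0\quad(i>d).
$$

This $U$ is admissible and has degree at most $k$. On $x_i=\pm1$ we have $g_i=\pm b_ig_0$, so

$$
u_i=\frac{\pm b_ig_0^2}{g_0^2+\eta},\qquad \frac{p_{ii}}{\rho}=\frac{b_i^2g_0^2+\eta^2}{g_0^2+\eta}-u_i^2 .
$$

As $\eta\to0$, the speed $\lambda$ tends to $b_i$ or to $0$ at each node. Hence $\lambda\le c_i$ at all nodes for small $\eta$. The outward mass flux has mean $b_i(2\widehat\omega)^{d-1}$ on both faces $x_i=\pm1$. A forward Euler step of length $\tau$ with these fluxes gives the mean density

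$$
2(2\widehat\omega)^{d-1}\Big(\widehat\omega-\tau\sum_ib_i/h_i\Big)+\eta,
$$

which is negative for small $\eta$.

For $k=1$, take $U=\prod_l(1+x_l)\,\mathbf g\mathbf g^\top+M_\eta$ with $\mathbf g=(1,b_1,\dots,b_d,0,\dots,0)^\top$. The speeds behave in the same way, and the updated mean density is $2(\widehat\omega-\tau\sum_ib_i/h_i)+\eta<0$.

Extend $U$ to the mesh by even reflection in $x$ across the faces. The extension is continuous, so every consistent flux equals $F(U;\mathbf n)$. Place a large multiple of $U$ at the level $j$ that attains $\mathcal C$, and a fixed $c$-bounded constant state at the other levels. Scaling does not change the speeds, and (3.7) is negative. ∎

## 4. Accuracy

In this section the boundary conditions are periodic, the flux is (2.3), $W$ and $U^e$ are smooth, and $\Delta t\le h\le1$. The meshes are simplicial or Cartesian, shape-regular and quasi-uniform. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product, and $x_K$ for a point of $K$. For $v\in\mathbb V_h$ we use the inverse inequalities

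$$
h\|\nabla v\|_K+h^{1/2}\|v\|_{\partial K}+h^{d/2}\|v\|_{L^\infty(K)}\le C\|v\|_K. \tag{4.1}
$$

The quadrature rules are positive and exact on products of elements of $\mathbb V_h$, so the Cauchy–Schwarz inequality applies to them as it does to integrals. In particular, $\Pi$ is bounded in $L^\infty$, and $\|\Pi w-w\|_\infty\le Ch^{k+1}\|w\|_{C^{k+1}}$.

### 4.1. Consistency

For a smooth field $\Phi(x;\mathbf n)$ that is linear in $\mathbf n$, define $\Lambda_h\Phi\in\mathbb V_h$ by (3.1) with $\Phi$ in place of both $F$ and $\widehat F$. Thus $\mathcal L_h(Y)=\Lambda_hF(Y)$ for smooth admissible $Y$.

**Lemma 4.1.** $\|\Lambda_h\Phi+\Pi\operatorname{div}\Phi\|_\infty\le Ch^{k+1}\|\Phi\|_{C^{k+2}}$.

*Proof.* Tested against $v$ on $K$, this function gives

$$
|K|\,Q_K[\operatorname{div}(v\Phi)]-\sum_f|f|\,Q_f[v\,\Phi(\cdot\,;\mathbf n)].
$$

The expression vanishes when $\Phi$ is a polynomial of total degree $k+1$. Subtracting the Taylor polynomial of $\Phi$ bounds it by $Ch^{k+1}|K|\,\|\Phi\|_{C^{k+2}}\|v\|_{L^\infty(K)}$. The claim follows from (4.1). ∎

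**Lemma 4.2.** For small $h$, all cells are active and $\widetilde V_j^e=V_j^e$. Moreover, $T_K=I+O(\Delta t\,h^{k+1})$ if $\nu\ge2$, and $T_K=I+O(\Delta t\,h)$ if $\nu=1$.

*Proof.* All estimates are in $L^\infty$. We have $\chi=O(h^{k+1})$. By Lemma 4.1 and (2.1), $\mathcal L_h(U^e)=-\mathcal AU^e+O(h^{k+1})$. Hence $V_j^e=U^e(x_K)+O(h)$ on $K$, which proves the first assertion.

Since $U_h^e=U^e-\chi$ and $e^{j\Delta t\mathcal A}=I+O(\Delta t)$,

$$
\Psi^e=\Pi\sum_je^{j\Delta t\mathcal A}(\alpha_j-\beta_j\Delta t\mathcal A)U^e-\Pi\chi+O(\Delta t\,h^{k+1}).
$$

The order conditions give $\sum_je^{jz}(\alpha_j-\beta_jz)=1+O(z^{\nu+1})$. Because $\mathcal A^3=0$, the operator acting on $U^e$ is exactly the identity when $\nu\ge2$. It is $I+O(\Delta t^2)$ when $\nu=1$. As $\Pi(U^e-\chi)=U_h^e$, Lemma 2.3 completes the proof. ∎

One could obtain positivity trivially by weakening the force in cold cells. The next result shows that our schemes do not do this. It assumes no smoothness of the data and no lower bound on the density or pressure.

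**Proposition 4.3.** For small $h$ and any data satisfying the hypothesis of Theorem 3.3(a),

$$
\Big|\overline U{}^{\,n+1}_K-\sum_j\alpha_j\big(I+j\Delta t\,\mathcal A(x_K)\big)\overline V_{j,K}\Big|\le C\Delta t\,h\sum_j\alpha_j\operatorname{tr}\overline V_{j,K},
$$

where $C$ does not depend on the data.

*Proof.* Since $\widetilde V_j\succeq0$ at the nodes, $Q_K[|\widetilde V_j|]\le\operatorname{tr}\overline V_{j,K}$. On $K$ we have $e^{j\Delta t\mathcal A}=I+j\Delta t\mathcal A(x_K)+O(\Delta t\,h)$. Now use (3.6) and Lemma 4.2. ∎

### 4.2. Stability of the multistep formula

We call (3.3) *dissipative* if $\alpha_1>0$, its order is $\nu=2m-1$, and

$$
(-1)^mc_*<0,\qquad c_*:=\sum_j\big(\alpha_jj^{2m}-2m\beta_jj^{2m-1}\big).
$$

Formula (3.4) is dissipative, with $m=2$ and $c_*=-16$. The following existence proof adapts the duality argument of [16].

**Lemma 4.4.** Dissipative formulas exist for every odd order $\nu=2m-1$.

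*Proof.* On polynomials of degree at most $2m$, consider the functionals $q\mapsto\sum_{j=1}^s(\alpha_jq(-j)+\beta_jq'(-j))$ with all coefficients positive. For $s>m$ they form an open convex cone, by Hermite interpolation.

Suppose that evaluation at $0$ lay outside this cone for all $s>m$. Separation and compactness would give $q\ne0$ with $q(0)\le0$ and $q(-j),q'(-j)\ge0$ for all $j\ge1$. A nonconstant polynomial satisfies $qq'<0$ near $-\infty$. Hence $q$ would be constant, and therefore zero, a contradiction.

So for some $s$ the cone contains $q\mapsto q(0)$. Being open, it also contains $q\mapsto q(0)+c_*q^{(2m)}(0)/(2m)!$ for all small $c_*$ of either sign. ∎

For a dissipative formula, $x=1$ is the only zero of $1-\sum_j\alpha_jx^j$ in $|x|\le1$, and it is simple. Hence, for small $z$,

$$
1-\sum_j(\alpha_j+\beta_jz)x^j=(1-\zeta(z)x)\sum_{i=0}^{s-1}q_i(z)x^i. \tag{4.2}
$$

Here $\zeta$ and $q_i$ are analytic with real Taylor coefficients, $q_0=1$, and $\sum_iq_i(0)x^i$ has no zero in $|x|\le1$. Setting $x=e^{-z}$ in (4.2) gives

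$$
\zeta(z)=e^z+z^{2m}\phi(z),\qquad \phi(0)=\frac{c_*}{(2m)!\sum_jj\alpha_j}.
$$

The next lemma uses the energy method developed for Runge–Kutta schemes by Sun and Shu [18].

**Lemma 4.5.** For a dissipative formula there are $\gamma_0,c>0$ with the following property. Let $Z$ be an operator on a real Hilbert space with $\|Z\|\le\gamma_0$. Suppose that $\langle v,w\rangle_Z:=-(Zv,w)-(v,Zw)$ is positive-semidefinite, and let $|\cdot|_Z$ be its seminorm. Then

$$
\|\zeta(Z)y\|^2+c\,|\zeta(Z)y|_Z^2\le\|y\|^2\qquad\text{for all }y.
$$

*Proof.* Put $N_1^2=\sum_{i<m}|Z^iy|_Z^2$ and $N_2=\|Z^my\|$. Since $|v|_Z^2\le2\gamma_0\|v\|^2$, each fixed function $\psi$ analytic at $0$ satisfies, for small $\gamma_0$,

$$
|Z^m\psi(Z)y|_Z\le C\sqrt{\gamma_0}\,N_2,\qquad |\psi(Z)y|_Z\le C(N_1+N_2). \tag{4.3}
$$

The Gram matrix of the functions $t^i/i!$, $i<m$, on $[0,1]$ is positive-definite. Splitting the series of $e^{tZ}y$ after $m$ terms therefore gives, for some $c_1>0$,

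$$
\|e^Zy\|^2=\|y\|^2-\int_0^1|e^{tZ}y|_Z^2\,dt\le\|y\|^2-c_1N_1^2+C\gamma_0N_2^2 .
$$

Let $w=Z^m\phi(Z)y$, so that $\zeta(Z)y=e^Zy+Z^mw$. Moving the factors $Z$ across one at a time,

$$
(e^Zy,Z^mw)=(-1)^m(Z^me^Zy,w)-\sum_{i<m}(-1)^i\langle Z^ie^Zy,Z^{m-1-i}w\rangle_Z .
$$

The first term is $(-1)^m\phi(0)N_2^2+O(\gamma_0N_2^2)$, and $(-1)^m\phi(0)<0$. By (4.3), the sum is $O(\sqrt{\gamma_0}(N_1+N_2)N_2)$. Also $\|Z^mw\|^2=O(\gamma_0^2N_2^2)$.

For small $\gamma_0$ it follows that $\|\zeta(Z)y\|^2\le\|y\|^2-c_2(N_1^2+N_2^2)$ with $c_2>0$. Apply the second bound in (4.3) with $\psi=\zeta$. ∎

### 4.3. Error estimate

We use one published fact [2, 3]. The system has the strictly convex entropy $-\rho\log(\det\mathbf p/\rho^{D+2})$ on $\mathcal G$. Its Hessian $H(U)$ is positive-definite, and $H(U)F'(U;\mathbf n)$ is symmetric. Our treatment of the nonlinear terms follows Zhang and Shu [19].

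**Theorem 4.6.** Let (3.3) be dissipative, with $\nu>1+d/2$, and let $k>(d+1)/2$. Let $U$ be a smooth admissible solution on $[0,t_*]$, and put

$$
\varepsilon=\|U-U^e\|_{C^{k+\nu+2}(\Omega\times[0,t_*])},\qquad \mathcal E=\varepsilon\,(h^{k+1/2}+\Delta t^\nu).
$$

Assume that $\|U_h^l+\chi-U(t_l)\|\le C_0\mathcal E$ for $0\le l<s$, where $t_l=l\Delta t$. Then there are $\gamma,h_0,C>0$ such that, for $h\le h_0$ and $\Delta t\le\gamma h$, the scheme is well defined and

$$
\max_{t_n\le t_*}\|Y^n-U(t_n)\|\le C\,\varepsilon\,(h^{k+1/2}+\Delta t^\nu).
$$

The constants depend on $C_0$, $t_*$, $k$, the formula, the mesh regularity and $W$. They depend on $U$ and $U^e$ only through $C^{k+\nu+2}$ bounds and a compact subset of $\mathcal G$ containing their values. In particular, they are uniform as $\varepsilon\to0$.

*Proof.* Define

$$
\delta=U-U^e,\qquad \eta=\Pi\delta-\delta,\qquad \xi^l=U_h^l-U_h^e-\Pi\delta(t_l),\qquad X_n=\max_{l\le n}\|\xi^l\|.
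$$

Then $U_h^l+\chi=U+\eta+\xi^l$ at time $t_l$, $\|\eta\|_\infty\le C\varepsilon h^{k+1}$, and $X_{s-1}\le C\mathcal E$. The deviation satisfies

$$
\delta_t=\mathcal A\delta+\mathcal N,\qquad \mathcal N=-\operatorname{div}\big(F(U)-F(U^e)\big),\qquad \|F(U)-F(U^e)\|_{C^{k+2}}\le C\varepsilon .
$$

We assume inductively that $\|\xi^l\|_\infty\le h$ for $l\le n$, and prove $X_{n+1}\le C\mathcal E$ with $C$ independent of $n$. This closes the induction, and also starts it, because $h^{-d/2}\mathcal E=o(h)$. Below, $|v|_J$ is the $L^2$ norm of the jumps of $v$ over all faces.

*1. The limiters are inactive.* On $K$, both $U_h^l+\chi$ and $\overline U{}^{\,l}_K$ equal $U(x_K,t_l)+O(h)$. So $\theta=1$ in Step (i) for small $h$. Since $\mathcal L_h$ annihilates constant states, (4.1) gives $\|\mathcal L_h(Y^l)\|_\infty\le C$. Thus $V_j=U(x_K,t_{n+1-j})+O(h)$, its averages are admissible, and $\theta=1$ in Step (iii) as well.

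*2. The residual.* At each time let $R=\mathcal L_h(U+\eta)-\mathcal L_h(U^e)-\Pi\mathcal N$. Lemma 4.1, applied to $F(U)-F(U^e)$, gives

$$
\mathcal L_h(U)-\mathcal L_h(U^e)-\Pi\mathcal N=O(\varepsilon h^{k+1}).
$$

It remains to test $\mathcal L_h(U+\eta)-\mathcal L_h(U)$ against $v\in\mathbb V_h$. In the volume term,
$$F(U+\eta)-F(U)=F'(U(x_K))\eta+O(h|\eta|).$$
The first part drops out by the definition of $\Pi$, and the second contributes $O(\varepsilon h^{k+1}\|v\|)$. The difference of the numerical fluxes is $O(\varepsilon h^{k+1})$ and multiplies the jump of $v$. The total face area is $O(h^{-1})$. Hence

$$
|(R,v)|\le C\varepsilon h^{k+1/2}(\|v\|+|v|_J),\qquad \|R\|\le C\varepsilon h^k. \tag{4.4}
$$

*3. Linearization.* Define the linear operator $\mathcal J(t)$ on $\mathbb V_h$ by (3.1), with volume flux $F'(U)\xi$ and face flux

$$
\tfrac12F'(U;\mathbf n)(\xi^-+\xi^+)-\tfrac12\lambda(U;\mathbf n)(\xi^+-\xi^-).
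$$

The states $U+\eta$ and $U+\eta+\xi^l$ lie within $O(h)$ of the continuous function $U$, and $\lambda$ is locally Lipschitz. So the increments of the nonlinear fluxes differ from these linear fluxes by $O(h|\xi^l|)$, with both traces counted on faces. By (4.1), in $L^2$,

$$
\mathcal L_h(Y^l)-\mathcal L_h(U^e)=\Pi\mathcal N(t_l)+R(t_l)+\mathcal J(t_l)\xi^l+O(\|\xi^l\|). \tag{4.5}
$$

Also $\|\mathcal J(t)\|\le C/h$ and $\|\mathcal J(t)-\mathcal J(t')\|\le C|t-t'|/h$.

Let $(v,w)_n=\sum_K\int_KH(U(x_K,t_n))v\cdot w$. Its norm is uniformly equivalent to $\|\cdot\|$, and $\|v\|_{n+1}\le(1+C\Delta t)\|v\|_n$.

To estimate $(\mathcal J(t_n)v,v)_n$, freeze $F'(U)$ at $x_K$ in the volume term. The quadrature is then exact, and by the symmetry of $HF'$ the term equals $\frac12\int_{\partial K}v\cdot HF'v$. Write this with the rules $Q_f$, and move the arguments of $H$ and $F'$ to the face nodes in all face terms. By (4.1), these changes cost $O(\|v\|^2)$ in total. At each node the contributions of the two cells add up to $-\frac12\lambda\,(v^+-v^-)\cdot H(v^+-v^-)$. Since $\lambda$ is bounded below by a positive constant,

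$$
(\mathcal J(t_n)v,v)_n\le C_1\|v\|_n^2-c\,|v|_J^2 .
$$

Put $Z_n=\Delta t\,(\mathcal J(t_n)-C_1-1)$. With respect to $(\cdot,\cdot)_n$,

$$
|v|_{Z_n}^2\ge c\,\Delta t\,(\|v\|^2+|v|_J^2),\qquad \|Z_n\|\le C\gamma,\qquad \|Z_{n+1}-Z_n\|\le C\Delta t. \tag{4.6}
$$

*4. The error equation.* By Part 1 and Lemma 4.2, with $l=n+1-j$,

$$
\Delta:=\Psi-\Psi^e=\sum_j\Pi e^{j\Delta t\mathcal A}\Big(\alpha_j(\Pi\delta(t_l)+\xi^l)+\Delta t\,\beta_j\big(\mathcal L_h(Y^l)-\mathcal L_h(U^e)\big)\Big).
$$

Insert (4.5). Formula (3.3), applied to $t\mapsto e^{(t_{n+1}-t)\mathcal A}\delta(t)$, gives

$$
\delta(t_{n+1})=\sum_je^{j\Delta t\mathcal A}(\alpha_j\delta+\Delta t\,\beta_j\mathcal N)(t_l)+O(\varepsilon\Delta t^{\nu+1}).
$$

For $w=\delta$ and $w=\mathcal N$, we have

$$
\Pi e^{j\Delta t\mathcal A}(\Pi w-w)=\Pi(e^{j\Delta t\mathcal A}-I)(\Pi w-w)=O(\varepsilon\Delta t\,h^{k+1}).
$$

In the terms containing $\xi^l$ or $R$, replacing $\Pi e^{j\Delta t\mathcal A}$ by the identity costs $O(\Delta t\,(X_n+\varepsilon h^{k+1}))$. Replacing $\Delta t\mathcal J(t_l)$ by $Z_n$ costs $O(\Delta t\,X_n)$.

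Finally, (3.5) can be written as
$$U_h^{n+1}-U_h^e=\Delta+T_K\overline\Delta_KT_K^\top-\overline\Delta_K .$$
Since $\|\Delta\|\le C(\varepsilon+X_n)$, Lemma 4.2 bounds the sum of the last two terms by $C\Delta t\,h^{k+1}(\varepsilon+X_n)$. Altogether,

$$
\xi^{n+1}=\sum_j(\alpha_j+\beta_jZ_n)\xi^{n+1-j}+g^n+O\big(\Delta t\,(X_n+\mathcal E)\big),\qquad g^n=\Delta t\sum_j\beta_jR(t_{n+1-j}). \tag{4.7}
$$

The weight in $(\cdot,\cdot)_n$ is piecewise constant with jumps of size $O(h)$. So (4.1), (4.4) and (4.6) give

$$
|(g^n,v)_n|\le C\sqrt{\Delta t}\,\mathcal E\,|v|_{Z_n},\qquad\text{and hence}\qquad\|g^n\|_n\le C\sqrt{\Delta t}\,\mathcal E. \tag{4.8}
$$

*5. Energy estimate.* Put $y^l=\sum_{i=0}^{s-1}q_i(Z_l)\xi^{l-i}$ for $l\ge s-1$. From (4.2), (4.6), (4.7) and $q_0=1$,

$$
y^{n+1}=\zeta(Z_n)y^n+g^n+O\big(\Delta t\,(X_n+\mathcal E)\big).
$$

For small $\gamma$, Lemma 4.5 applies to $Z_n$. Together with (4.8) and Young's inequality, it gives $\|\zeta(Z_n)y^n+g^n\|_n^2\le\|y^n\|_n^2+C\Delta t\,\mathcal E^2$. Therefore

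$$
\|y^{n+1}\|_{n+1}^2\le(1+C\Delta t)\|y^n\|_n^2+C\Delta t\,(X_n^2+\mathcal E^2). \tag{4.9}
$$

To recover $\xi$, note that $\sum_iq_i(0)\xi^{l-i}=y^l+O(\gamma X_l)$. The reciprocal of $\sum_iq_i(0)x^i$ has absolutely summable Taylor coefficients. Solving this recursion gives

$$
X_l\le C\max_{s-1\le i\le l}\|y^i\|+CX_{s-1}+C\gamma X_l ,
$$

and the last term is absorbed for small $\gamma$. Insert this bound in (4.9) and apply the discrete Gronwall inequality. We obtain $X_{n+1}\le C\mathcal E$. Since $Y^n-U(t_n)=\xi^n+\eta(t_n)$, the theorem follows. ∎

The theorem applies to (3.4) with $k\ge2$ when $d\le2$, and with $k\ge3$ when $d=3$. By Lemma 4.4, arbitrarily high order is attained with $\Delta t$ proportional to $h$. The number $\gamma$ is a linear stability restriction of the kind that every explicit DG method has, and it is distinct from (3.9).

## 5. Examples

### 5.1. Example 1: An anisotropic isothermal atmosphere

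Let $d=D$, let $\Theta$ be a constant positive-definite matrix, and let $\mathbf b\ne0$. Then

$$
\rho^e=e^{-\mathbf b\cdot x},\qquad\mathbf u^e=0,\qquad\mathbf p^e=\rho^e\Theta,\qquad W=2(\Theta\mathbf b)\cdot x
$$

is a steady state, since $\nabla\cdot\mathbf p^e=-\rho^e\Theta\mathbf b$. If $\Theta_{12}\ne0$, then $p_{12}^e$ is not constant, and the state lies outside the class treated in [1]. Theorem 3.1 applies, and mass is conserved with standard quadrature.

### 5.2. Example 2: A rotating equilibrium

For $d=D=2$, $W=|x|^2$ and a constant $\omega$, the state

$$
\rho^e=\exp\big(-\tfrac12(1-\omega^2)|x|^2\big),\qquad\mathbf u^e=\omega(-x_2,x_1)^\top,\qquad\mathbf p^e=\rho^eI
$$

is steady. It is preserved exactly on any polygonal mesh.

### 5.3. Example 3: A cold gas in a uniform field

For a constant state and constant $\mathbf a$, a forward Euler step with an explicit source changes the pressure to $\mathbf p-\Delta t^2\rho\,\mathbf a\mathbf a^\top$. This is inadmissible as soon as $\Delta t^2\rho\,\mathbf a^\top\mathbf p^{-1}\mathbf a\ge1$. A term such as $\beta_{11}$ in (1.2) is therefore unavoidable with that treatment of the source. The source flow in Step (iii) leaves $\mathbf p$ unchanged.

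### 5.4. Example 4: Time steps for quadratic and cubic elements

We compare forward Euler steps for equal trace states, and drop from the conditions of [1] the source terms and the factor $\xi_*$.

In one dimension, (1.2) still requires $\Delta t\max(|u_1|+\sqrt3\,\sigma)\le h/12$. Condition (3.10) is $\Delta t\max(|u_1|+\sigma)<h/6$. The gain is a factor between $2$ and $2\sqrt3$.

On rectangles with total degree $k\le3$, take the decomposition from [14] with $\omega_{K,f}=\frac18$ and weight $\frac12$ at the centre. Then (3.9) holds if $8\Delta t\max_i(c_i/h_i)<1$. The condition in [1, Section 4.3] has a constant of at least $12$ in place of $8$, and larger speeds.

## 6. Conclusion

For every known admissible steady state of the ten-moment equations, we have constructed conservative WB DG schemes of arbitrary order whose positivity condition is that of the source-free problem. This condition is optimal for tensor-product elements, and for smooth solutions the error is proportional to the deviation from equilibrium.

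Some questions are not settled here. We have not proved that (3.9) is sharp for total-degree elements when $d\ge2$, and we prove no entropy inequality. High order in time relies on multistep formulas and does not cover Runge–Kutta methods. The error estimate concerns smooth solutions away from the boundary of $\mathcal G$. The results are analytical, and no numerical experiments are reported.
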